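\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}{\mathcal}
\newcommand{\cat}{\mathsf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The K\"unneth spectral sequence and its collapse]{The K\"unneth spectral sequence for configuration spaces of arbitrary manifolds, and when it collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

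\begin{document}

\begin{abstract}
We extend the Hess--Knudsen spectral sequence, which computes the homology of the ordered configuration spaces of a product, to all manifolds and all coefficient rings. Over every field, we classify the pairs of manifolds for which it degenerates at the second page. Degeneration never occurs when both factors are closed, so the collapse theorem stated by Hess and Knudsen in characteristic zero is false. We also bound the length of the differentials linearly in the number of points, optimally up to a factor of two.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the homology of the \emph{ordered configuration spaces}
\[\Conf_k(X)=\{(x_1,\dots,x_k)\in X^k : x_1,\dots,x_k\text{ are distinct}\}\]
of a product of manifolds $X=M\times N$, and the extent to which it can be read off from the configuration spaces of the factors.

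The classical approach to this homology, the spectral sequence of Cohen--Taylor and Totaro \cite{CT,Totaro}, makes no use of the product structure. Homotopy theoretic product decompositions were found by Dwyer--Hess--Knudsen \cite{DHK}, Boavida de Brito--Weiss \cite{BW}, and Wiltshire-Gordon \cite{WG}. From the first of these, Hess and Knudsen \cite[Thm.~1.1]{HK} derived a K\"unneth spectral sequence
\begin{equation}\label{eq:HK}
E^2_{p,q}\cong H_p\big(H_*(\Conf(M);R)\star^{\mathbb L}H_*(\Conf(N);R)\big)_q\implies H_{p+q}(\Conf(M\times N);R),
\end{equation}
where $\star$ is a linearized Boardman--Vogt tensor product of modules over the little cubes operads. They assume that $M$ and $N$ are parallelizable and that the configuration spaces of both have $R$-projective homology. (Their conditional extension to other tangential structures concerns framed configuration spaces.) They further assert \cite[Thm.~1.2]{HK} that \eqref{eq:HK} degenerates at $E^2$ over fields of characteristic zero.

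We remove both hypotheses and settle the question of collapse over every field. In the first statement, $P$, $Q$, and $S$ range over the partitions of $\{1,\dots,k\}$, ordered by refinement. We write $|P|$ for the number of blocks, $\rk P=k-|P|$, and $\Conf_P(M)$ for the space of configurations labeled by the blocks. This space carries the local system $w_P=\boxtimes_{B\in P}w^{|B|-1}$, where $w$ is the orientation system. Finally, $L(S)$ is a free $R$-module of rank $\prod_{B\in S}(|B|-1)!$, defined in Section \ref{sec:OS}.

\begin{theorem}[K\"unneth spectral sequence]\label{thm:ss}
Let $M$ and $N$ be manifolds of dimensions $m$ and $n$, and let $R$ be any commutative ring. For each $k\geq1$, there is a natural, $\Sigma_k$-equivariant spectral sequence converging to $H_{p+q}(\Conf_k(M\times N);R)$, with
\[E^1_{p,q}\cong\bigoplus_{\substack{S\leq P\wedge Q\\ \rk P+\rk Q-2\rk S=p}}L(S)\otimes H_{p+q+\rk S-m\rk P-n\rk Q}\big(\Conf_P(M)\times\Conf_Q(N);w_P\boxtimes w_Q\big).\]
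\begin{enumerate}
\item If the groups $H_*(\Conf_P(M);w_P)$ are $R$-flat, then, up to a shift of each summand,
\[(E^1,d^1)\cong\bigoplus_S L(S)\otimes K_S(M)\otimes K_S(N),\]
where $K_S(M)=\bigoplus_{P\geq S}H_{*-m\rk P}(\Conf_P(M);w_P)$ is the complex of Section \ref{sec:diagonal}.
\item If $M$ and $N$ are parallelizable, then the spectral sequence is isomorphic from $E^2$ onward to the arity $k$ part of the spectral sequence of Hess and Knudsen.
\end{enumerate}
\end{theorem}

Suppose now that $R$ is a field. Following Arabia \cite{Arabia}, call $M$ \emph{$i$-acyclic} if the map $H^*_c(M;R)\to H^*(M;R)$ is zero. Open subsets of Euclidean space and manifolds of the form $M'\times\mathbb R$ are examples. Call $M$ an \emph{admissible sphere} if it is a closed $m$-manifold with the $R$-homology of $S^m$, and either $m$ is odd or $R$ has characteristic $2$. The last condition is automatic for parallelizable $M$.

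\begin{theorem}[Collapse criterion]\label{thm:collapse}
Let $R$ be a field. The spectral sequence of Theorem \ref{thm:ss} degenerates at $E^2$ for all $k$ if and only if one of the two factors is $i$-acyclic and every component of the other is either $i$-acyclic or an admissible sphere.
\end{theorem}

In one direction, this is a collapse theorem valid in every characteristic, with no formality hypothesis. In the other, it disproves \cite[Thm.~1.2]{HK}. Collapse fails for any two closed manifolds, and it fails for the product of a punctured torus with $\mathbb R$. The smallest counterexample consists of two points in $S^1\times S^1$, where $E^2$ has dimension $20$ and the abutment has dimension $12$. In Example \ref{ex:torus}, we confirm this failure directly from the definitions in \cite{HK}. For the torus, the correct statement is the following.

\begin{theorem}[Products of spheres]\label{thm:spheres}
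If $R$ is a field of characteristic zero and $M$ and $N$ are admissible spheres, then the spectral sequence degenerates at $E^3$ for all $k$.
\end{theorem}

No such repair is possible in general. The page of degeneration is, however, bounded in terms of the number of points.

\begin{theorem}[Higher differentials]\label{thm:length}
Let $k\geq2$, and consider the spectral sequence for $k$ points.
\begin{enumerate}
\item For all $M$, $N$, and $R$, we have $d^r=0$ whenever $r>\max\{k,\,2k-\lceil2\sqrt k\,\rceil\}$.
\item There is a parallelizable manifold $M$ such that, for $N=S^1$ and every field $R$, we have $d^r\neq0$ for some $r\geq k$.
\end{enumerate}
\end{theorem}

The construction combines two known devices. The first is Getzler's resolution \cite{Getzler} by the Orlik--Solomon algebra; see also \cite{Petersen,Tosteson}. The second is the filtration of $M^k$ by the number of distinct points, whose first page is Arabia's \emph{fundamental complex} \cite{Arabia}. Arabia showed that this complex is a resolution when $M$ is $i$-acyclic, and conversely for oriented manifolds. The main steps here are to show that a suitable weighting of the two filtrations recovers \eqref{eq:HK}, and to classify the manifolds whose fundamental complex merely has homology of the same dimension as $H_*(M^k)$.

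\begin{remark}
The bound in Theorem \ref{thm:length} is optimal for $k\leq5$, and it is optimal up to a factor of two for all $k$. We do not determine the exact bound for $k\geq6$. Nor do we decide whether each fixed pair $(M,N)$ admits a bound independent of $k$.
\end{remark}

\subsection{Conventions}
\begin{enumerate}
\item Homology, cohomology, local systems, and tensor products are taken over a commutative, unital ring $R$. Over a field, $\dim$ means total dimension.
\item Manifolds are smooth, nonempty, without boundary, of finite type, and of positive dimension. Naturality refers to open embeddings.
\item We write $\Pi(I)$ for the lattice of partitions of a finite set $I$, and $\Pi_k$ when $I=\{1,\dots,k\}$. Its least element $\hat0$ is the partition into singletons, and its greatest element is $\hat1$. A partition is identified with its set of blocks.
\item A spectral sequence \emph{degenerates at $E^r$} if $d^s=0$ for all $s\geq r$.
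\item References to \cite{HK} follow the numbering of the arXiv version.
\end{enumerate}

\section{Partitions and stratified spaces}

This section introduces the filtered complex underlying Theorem \ref{thm:ss} and the complexes that make up its first page.

\subsection{Stratified chains}

\begin{definition}
Let $\Lambda$ be a finite poset. A space \emph{stratified over $\Lambda$} is a space $Y$ with a function $Y\to\Lambda$ such that the preimage $Y_D$ of every downward closed subset $D\subseteq\Lambda$ is open. Maps of stratified spaces are required to commute with the functions to $\Lambda$.
\end{definition}

We use a model for the chains of $Y$ that is graded by $\Lambda$, namely the normalized homotopy colimit
\[C(Y)=\bigoplus_{x_0<\dots<x_j}C_{*-j}(Y_{\leq x_0})\]
of the singular chain complexes $C_*(Y_{\leq x})$. Let $C^x(Y)$ be the sum of the terms with $x_j=x$. The differential has the form $\partial=\partial_0+\partial'$, where $\partial_0$ preserves each $C^x(Y)$, and where $\partial'$, the face deleting $x_j$, carries $C^x(Y)$ into $\bigoplus_{y<x}C^y(Y)$. For $D$ downward closed, $C^D(Y)=\bigoplus_{x\in D}C^x(Y)$ is a subcomplex.

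\begin{lemma}\label{lem:chains}
The augmentation $C^D(Y)\to C_*(Y_D)$ is a quasi-isomorphism. In particular, the homology of $(C^x(Y),\partial_0)$ is $H_*(Y_{\leq x},Y_{<x})$.
\end{lemma}

\begin{proof}
The claim is clear if $D$ is empty or has a greatest element. Otherwise $D$ has distinct maximal elements $x$ and $y$, and we apply induction and the Mayer--Vietoris sequence for $D=(D\setminus x)\cup(D\setminus y)$.
\end{proof}

\subsection{The Orlik--Solomon resolution}\label{sec:OS}

We recall the following facts from \cite{Arnold,OS}. The ring $\OS=H^*(\Conf_k(\mathbb C);\mathbb Z)$ is generated by classes $e_{ij}$ of degree $1$. It is the direct sum of subgroups $\OS_S$ for $S\in\Pi_k$, where $\OS_S$ is spanned by the monomials whose graphs have the blocks of $S$ as components. The group $\OS_S$ lies in degree $\rk S$ and is free of rank $\prod_{B\in S}(|B|-1)!$. The derivation sending each $e_{ij}$ to $1$ is a differential, and $\OS_{\leq T}=\bigoplus_{S\leq T}\OS_S$ is a subcomplex. If $i\neq j$ lie in one block of $T$, then multiplication by $e_{ij}$ contracts this subcomplex.

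Set $L(S)=\Hom(\OS_S,R)$. The transpose of the differential has components $L(S)\to L(S')$ for $S'$ covering $S$.

Now let $Y$ be stratified over $\Pi_k\times\Pi_k$. The pairs $(P,Q)$ with $P\wedge Q=\hat0$ form a downward closed set, which determines an open subspace $Y^\circ\subseteq Y$ and a subcomplex $C^\circ(Y)\subseteq C(Y)$. The pairs with $S\not\leq P\wedge Q$ also form a downward closed set, and we write $C_S(Y)$ for the quotient of $C(Y)$ by the corresponding subcomplex.

\begin{definition}
The complex $\Phi(Y)$ is the total complex of
\[C(Y)\xrightarrow{\ \delta\ }\bigoplus_{\rk S=1}L(S)\otimes C_S(Y)\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }L(\hat1)\otimes C_{\hat1}(Y),\]
where $L(S)$ is placed in homological degree $-\rk S$, and $\delta$ is formed from the maps $L(S)\to L(S')$ and the projections $C_S(Y)\to C_{S'}(Y)$. Its differential is $d=\partial+\delta$, with the Koszul sign absorbed into $\partial$.
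\end{definition}

As a graded module,
\[\Phi(Y)=\bigoplus_{S\leq P\wedge Q}L(S)\otimes C^{(P,Q)}(Y)=\bigoplus_{P,Q}\Hom(\OS_{\leq P\wedge Q},R)\otimes C^{(P,Q)}(Y),\]
and $\delta$ acts on the first tensor factor. Choose a contraction of that factor whenever $P\wedge Q\neq\hat0$, and take the zero map otherwise. We obtain an operator $h$ that preserves $(P,Q)$, lowers $\rk S$ by one, and satisfies
\begin{equation}\label{eq:h}
\delta h+h\delta=1-\pi,\qquad \partial_0h+h\partial_0=0,
\end{equation}
where $\pi$ is the projection onto $C^\circ(Y)$. The first identity and Lemma \ref{lem:chains} give the following.

\begin{lemma}\label{lem:resolution}
The natural maps $C_*(Y^\circ)\leftarrow C^\circ(Y)\to\Phi(Y)$ are quasi-isomorphisms.
\end{lemma}

\begin{definition}
The \emph{weight} of the summand $L(S)\otimes C^{(P,Q)}(Y)$ is $\rk P+\rk Q-2\rk S$. We write $F_p\Phi(Y)$ for the sum of the terms of weight at most $p$, and $E^r(Y)$ for the resulting spectral sequence.
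\end{definition}

Weights lie between $0$ and $2k-2$. The operator $\partial_0$ preserves weight, $\partial'$ lowers it by at least one, $\delta$ lowers it by two, and $h$ raises it by two. In particular, each $F_p\Phi(Y)$ is a subcomplex, and $E^r(Y)$ converges to $H_*(Y^\circ)$.

\subsection{Diagonal complexes}\label{sec:diagonal}

Let $M$ be an $m$-manifold. Recording which coordinates coincide stratifies $M^k$ over $\Pi_k$. The stratum indexed by $P$ is $\Conf_P(M)$. It is a closed submanifold of $(M^k)_{\leq P}$ whose normal bundle has rank $m\rk P$ and orientation system $w_P$. Using the Thom isomorphism, we set
\[K_S(M)=\bigoplus_{P\geq S}H_*\big((M^k)_{\leq P},(M^k)_{<P}\big)\cong\bigoplus_{P\geq S}H_{*-m\rk P}(\Conf_P(M);w_P).\]
This is the first page of the spectral sequence obtained by filtering the pair $(M^k,M^k\setminus M^S)$ by $\rk P$, and we give it the corresponding differential. Geometrically, the differential replaces a point by two nearby points, summed over the sphere of directions between them.

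For calculations we prefer the Poincar\'e dual form. A \emph{labeled set} is a finite set $I$ with a function $a\colon I\to\mathbb Z/2$, and we write $a(B)=\sum_{i\in B}a(i)$. Let $Z_\ell(I)\subseteq M^I$ be the closed subspace of tuples with at most $\ell$ distinct entries. This filtration yields the \emph{diagonal spectral sequence}, which converges to $H^*_c(M^I;\boxtimes_iw^{a(i)})$. Its first page is the complex $\K(I)=\K(I;M)$ with
\[\K^\ell(I)=\bigoplus_{P\in\Pi(I),\ |P|=\ell}H^*_c\big(\Conf_P(M);\boxtimes_{B\in P}w^{a(B)}\big).\]
We call $\K^\ell(I)$ the $\ell$th \emph{row}. If $P'$ arises from $P$ by splitting one block in two, then the $(P,P')$ component of the differential is the connecting map for the closed subspace $\Conf_P(M)$ of $\Conf_P(M)\cup\Conf_{P'}(M)$. The other components vanish. Poincar\'e--Lefschetz duality in $M^k$ identifies $K_S(M)$, up to regrading, with $\K(S;M)$, where the block $B\in S$ has label $|B|$.

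Over a general ring, we call $M$ \emph{$i$-acyclic} if $H_c^*(M;w^a)\to H^*(M;w^a)$ vanishes for $a=0$ and $a=1$. Over a field, these two maps are the two adjoints of the pairing
\begin{equation}\label{eq:pairing}
H^*_c(M)\otimes H_c^{m-*}(M;w)\to H^m_c(M;w)\to R,
\end{equation}
so the definition agrees with the one in the introduction. The next lemma is essentially due to Arabia \cite{Arabia}. We give a proof because we need twisted coefficients and general rings.

\begin{lemma}\label{lem:arabia}
Let $I$ be a labeled set.
\begin{enumerate}
\item If $M$ is $i$-acyclic and $H_c^*(M;w^a)$ is free for $a=0,1$, then the homology of $\K(I)$ is free and concentrated in row $|I|$, where it is $\bigotimes_iH_c^*(M;w^{a(i)})$.
\item Suppose that $R$ is a field, and put $\beta_a(M)=\dim H^*_c(M;w^a)$. Then
\[\dim H_c^*\big(\Conf_I(M);\boxtimes_iw^{a(i)}\big)\leq\sum_{\sigma\in\Sigma_I}\ \prod_{c\text{ a cycle of }\sigma}\beta_{a(c)}(M),\]
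with equality if $M$ is $i$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress the coefficients. Both claims are trivial for $I$ empty, so write $I=J\sqcup\{*\}$. For $P\in\Pi(J)$, the complement of $\Conf_{P\sqcup*}(M)$ in $\Conf_P(M)\times M$ is the disjoint union of the graphs of the coordinates $x_B$. This gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^*_c(\Conf_{P\sqcup*}(M))\to H_c^*(\Conf_P(M))\otimes H_c^*(M)\xrightarrow{\ \rho\ }\bigoplus_{B\in P}H^*_c(\Conf_P(M))\to\cdots,
\end{equation}
where, in the summand indexed by $B$, the label of $B$ is increased by $a(*)$. The $B$ component of $\rho(\alpha\otimes u)$ is $\alpha\cup x_B^*\bar u$, where $\bar u$ is the image of $u$ in $H^*(M)$. Thus $\rho=0$ if $M$ is $i$-acyclic.

Taking $P=\hat0$ proves (2) by induction, because a permutation of $I$ arises from one of $J$ either by fixing $*$ or by inserting $*$ after an element of $J$.

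For (1), the inclusions $Z_{\ell-1}(J)\times M\subseteq Z_\ell(I)$ induce a chain map $\K^\ell(I)\to\K^{\ell-1}(J)\otimes H^*_c(M)$. It is extension by zero on the summands in which $*$ is a singleton, and it vanishes on the others. Filter both sides by the number of blocks of the induced partition of $J$. On the graded piece indexed by $P\in\Pi(J)$, the source is the two-term complex given by the connecting map of \eqref{eq:les}, and the target is $H_c^*(\Conf_P(M))\otimes H_c^*(M)$. Since $\rho=0$, our map is a quasi-isomorphism, and the claim follows by induction.
\end{proof}

\section{The stratified K\"unneth spectral sequence}

We now prove Theorem \ref{thm:ss}. Throughout, $k\geq1$ is fixed, and $Y=M^k\times N^k$ carries the product stratification over $\Pi_k\times\Pi_k$. Two points of $M\times N$ agree exactly when both of their coordinates do, so $Y^\circ=\Conf_k(M\times N)$.

\subsection{The spectral sequence}

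\begin{proof}[Proof of Theorem \ref{thm:ss}, except for (2)]
The spectral sequence is $E^r(Y)$, which is natural and equivariant by construction. It has the stated abutment by Lemma \ref{lem:resolution}. The differential $d^0$ is $\partial_0$, so Lemma \ref{lem:chains} and the Thom isomorphism give the formula for $E^1$.

Since $\delta$ lowers weight by two, $d^1$ is induced by $\partial$ alone. Hence $(E^1,d^1)$ is the sum over $S$ of $L(S)$ tensored with the first page for the filtration by $\rk P+\rk Q$ of the pair
\[(Y,\,Y\setminus(M^S\times N^S))=(M^k,M^k\setminus M^S)\times(N^k,N^k\setminus N^S).\]
This is the product of two filtrations by open sets, so the cross product is a chain map from $K_S(M)\otimes K_S(N)$ to that page. Under the flatness assumption of (1), it is an isomorphism.
\end{proof}

\subsection{Reminders on the operadic spectral sequence}

Suppose that $M$ and $N$ are framed. Write $\Box^m$ for the open cube and $\op C_m$ for the little cubes operad. Let $\cat D_m$ be the associated topological category, denoted $\cat F(\op C_m)$ in \cite{HK}. Its objects are finite sets, taken from a skeleton, and $\cat D_m(I,J)$ is the space of rectilinear embeddings $I\times\Box^m\to J\times\Box^m$.

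The module $\op C_M$ of \cite[\S5.2]{HK} is the presheaf on $\cat D_m$ of framed embeddings $I\times\Box^m\to M$. We need two of its properties: the underlying embeddings preserve orientation, and evaluation at the centers is a weak equivalence $\op C_M(I)\to\Conf_I(M)$. For a covariant functor $G$ on $\cat D_m$, we write
\[B_s(\op C_M,\cat D_m,G)=\coprod_{I_0,\dots,I_s}\op C_M(I_0)\times\cat D_m(I_1,I_0)\times\dots\times\cat D_m(I_s,I_{s-1})\times G(I_s)\]
for the two-sided bar construction, and we consider the levelwise product
\[Y_\bullet=B_\bullet\big(\op C_M,\cat D_m,(-\times\Box^m)^k\big)\times B_\bullet\big(\op C_N,\cat D_n,(-\times\Box^n)^k\big).\]
Coincidences among the last coordinates of the two factors stratify each $Y_s$ over $\Pi_k\times\Pi_k$. Since embeddings are injective, $Y_\bullet$ is a simplicial stratified space, and evaluation is an augmentation $Y_\bullet\to Y$.

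By its construction in \cite[Prop.~4.8, Thm.~4.9]{HK}, the spectral sequence \eqref{eq:HK} is the skeletal spectral sequence of the diagonal of the Boardman--Vogt tensor product of the bar resolutions of $\op C_M$ and $\op C_N$. Projectivity is used there only to identify $E^2$. The terms of the resolutions are totally free. In arity $k$ and simplicial degree $s$, the tensor product is therefore given by the same formula as $Y_s$, with $(I_s\times\Box^m)^k\times(J_s\times\Box^n)^k$ replaced by the mapping space $\cat F(\op C_m\star\op C_n)(k,I_s\times J_s)$. The additivity equivalence used in \cite[\S5.3]{HK}, followed by evaluation at the centers, gives weak equivalences
\[\cat F(\op C_m\star\op C_n)(k,I\times J)\xrightarrow{\sim}\cat D_{m+n}(k,I\times J)\xrightarrow{\sim}\Conf_k\big((I\times\Box^m)\times(J\times\Box^n)\big),\]
natural in $(I,J)\in\cat D_m\times\cat D_n$. Thus, in arity $k$, the spectral sequence of Hess and Knudsen is the skeletal spectral sequence of $Y^\circ_\bullet$.

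\subsection{The comparison}

\begin{proof}[Proof of Theorem \ref{thm:ss}(2)]
Let $\Psi=\Tot\Phi(Y_\bullet)$. This complex has two filtrations,
\[F^{\mathrm{sk}}_p=\bigoplus_{s\leq p}\Phi(Y_s)\qquad\text{and}\qquad F^{\mathrm{tot}}_p=\bigoplus_sF_{p-s}\Phi(Y_s).\]
By Lemma \ref{lem:resolution}, the first gives the skeletal spectral sequence of $Y_\bullet^\circ$. Weights are non-negative, so the identity and the augmentation are filtered maps
\[(\Psi,F^{\mathrm{sk}})\longleftarrow(\Psi,F^{\mathrm{tot}})\longrightarrow(\Phi(Y),F).\]
The first page of the middle term is the total complex of the first quadrant double complex $(s,p)\mapsto E^1_p(Y_s)$. We show that both maps induce quasi-isomorphisms of first pages.

For the lefthand map, fix $s$. The space $Y_s$ is a disjoint union of products $T\times U^k\times V^k$, where $T$ is a space of parameters and $U$ and $V$ are finite disjoint unions of cubes. Such manifolds are $i$-acyclic, and their configuration spaces have free homology \cite[III.6]{CLM}. The contribution of this product to $E^1(Y_s)$ is therefore
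\[\bigoplus_SH_*(T)\otimes L(S)\otimes K_S(U)\otimes K_S(V).\]
By Lemma \ref{lem:arabia}(1), the bounded complex of free modules $K_S(U)$ is chain homotopy equivalent to a free module located at $P=S$, and likewise for $V$. Hence $E^2(Y_s)$ is concentrated in weight $0$. In other words, the edge map $E^1_0(Y_s)\to H_*(\Phi(Y_s))$ exhibits $E^1(Y_s)$ as a resolution. These edge maps constitute the lefthand map on first pages, which is thus a quasi-isomorphism.

For the righthand map, fix $p$. We must show that the augmented complex $E^1_p(Y_\bullet)\to E^1_p(Y)$ is exact. For each value of the parameters, the simplicial structure maps and the augmentation are induced by orientation preserving open embeddings, so they respect the Thom classes of the strata. It therefore suffices to prove exactness for the homology of each stratum
\[B_\bullet\big(\op C_M,\cat D_m,\Conf_P(-\times\Box^m)\big)\times B_\bullet\big(\op C_N,\cat D_n,\Conf_Q(-\times\Box^n)\big)\to\Conf_P(M)\times\Conf_Q(N).\]
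By evaluation at the centers, this augmented simplicial space is levelwise weakly equivalent to
\[B_\bullet\big(\op C_M,\cat D_m,\cat D_m(P,-)\big)\times B_\bullet\big(\op C_N,\cat D_n,\cat D_n(Q,-)\big)\to\op C_M(P)\times\op C_N(Q),\]
which has an extra degeneracy.
\end{proof}

\section{Diagonals and collapse}

Here we prove Theorems \ref{thm:collapse} and \ref{thm:spheres}. The ring $R$ is a field throughout this section.

\subsection{Tame manifolds}

Convergence of the diagonal spectral sequence gives the inequality
\begin{equation}\label{eq:tame}
\dim H(\K(I;M))\geq\prod_{i\in I}\beta_{a(i)}(M),
\end{equation}
with equality if and only if that spectral sequence degenerates at its second page.

\begin{definition}
The manifold $M$ is \emph{tame} if equality holds in \eqref{eq:tame} for every labeled set.
\end{definition}

\begin{proposition}\label{prop:tame}
The following are equivalent.
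\begin{enumerate}
\item[(a)] The manifold $M$ is tame.
\item[(b)] Equality holds in \eqref{eq:tame} whenever all labels equal $1$.
\item[(c)] Every component of $M$ is $i$-acyclic or an admissible sphere.
\end{enumerate}
\end{proposition}

The obstructions to tameness will be found in the first two rows of $\K(I)$, for $I$ large.

\begin{lemma}\label{lem:row1}
Let $M$ be connected and either non-compact or not $R$-orientable. If $M$ satisfies \textup{(b)}, then $M$ is $i$-acyclic.
\end{lemma}

\begin{proof}
Write $A_a=H^*_c(M;w^a)$, and take $|I|=k$ odd and greater than $m$, with all labels $1$. Then $\K^1(I)=A_1$. A partition of $I$ into two blocks has one even block and one odd block. The corresponding component of the differential is the connecting map for the diagonal in $M^2$, so its kernel is the image $A_0A_1\subseteq A_1$ of the cup product. The homology in row $1$ is therefore $A_0A_1$, which lies in degrees at most $m$.

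Our assumption implies that $H^0_c(M;w)=0$, so the abutment $A_1^{\otimes k}$ lies in degrees at least $k>m$. Degeneration forces $A_0A_1=0$, so the pairing \eqref{eq:pairing} vanishes.
\end{proof}

\begin{lemma}\label{lem:row2}
Let $M$ be connected, closed, and $R$-orientable. If $M$ satisfies \textup{(b)}, then $M$ is an admissible sphere.
\end{lemma}

\begin{proof}
Write $A=H^*(M)$, and let $\mathfrak a$ be the kernel of the surjection $A\otimes A\to A$, so that
\[\mathfrak a\cong H^*(M^2,\Delta)\cong H_c^*(\Conf_2(M)).\]
We first show that $\mathfrak a^2=0$. For $|I|=k$, the row $\K^2(I)$ is a sum of $2^{k-1}-1$ copies of $\mathfrak a$, one for each partition $P$ with two blocks. We claim that, for $u,v\in\mathfrak a$, the element $uv$ placed in a single copy is a cycle.

Suppose that $P'$ arises by splitting the first block of $P$. Then
\[\Conf_P(M)\cup\Conf_{P'}(M)\cong W:=\{(x_1,x_2,x_3)\in M^3:x_1\neq x_3,\ x_2\neq x_3\},\]
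and $\Conf_P(M)$ is the locus $x_1=x_2$. The relative cup product
\[\mathrm{pr}_{13}^*u\cup\mathrm{pr}_{23}^*v\in H^*(M^3,\Delta_{13}\cup\Delta_{23})\cong H^*_c(W)\]
restricts to $uv$ on this locus, so the connecting map annihilates $uv$. The second block is treated symmetrically, and the claim follows.

The homology in row $2$ thus has dimension at least $(2^{k-1}-1)\dim\mathfrak a^2-\dim A$, and it lies in degrees at most $2m$. Since $A^0=R$, the part of the abutment $A^{\otimes k}$ in these degrees has dimension bounded by a polynomial in $k$. Degeneration for all $k$ therefore forces $\mathfrak a^2=0$.

The remaining step is a familiar calculation with zero-divisors; compare \cite{GLO}. Let $\omega\in A^m$ be a generator and $x\in A$ a homogeneous element of positive degree. Then
\[0=(x\otimes1-1\otimes x)(\omega\otimes1-1\otimes\omega)=-x\otimes\omega-(-1)^{m|x|}\omega\otimes x,\]
so $x$ is a multiple of $\omega$. Taking $x=\omega$ shows that $1+(-1)^m=0$ in $R$.
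\end{proof}

\begin{lemma}\label{lem:sphere}
An admissible sphere is tame. Moreover, for $|I|=k\geq1$, the homology of $\K(I)$ in row $\ell$ has dimension $2\binom{k-1}{\ell-1}$.
\end{lemma}

\begin{proof}
The labels are irrelevant, since $M$ is $R$-orientable. Let $\omega\in H^m(M)$ be the class of a point and $\omega_i$ its pullback along the $i$th coordinate. By admissibility, the class of the diagonal in $M^2$ is $\pm(\omega_1-\omega_2)$. Hence all of the $\omega_i$ agree in $H^*(\Conf_\ell(M))$.

Put $H_\ell=H^*_c(\Conf_\ell(M))$. In \eqref{eq:les}, every component of $\rho(\alpha\otimes1+\alpha'\otimes\omega)$ equals $\alpha+\alpha'\omega_1$. Ignoring degrees, we obtain for $\ell\geq1$ an exact sequence
\[0\to H_\ell^{\oplus(\ell-1)}\to H_{\ell+1}\to H_\ell\to0\]
of modules over $R[\omega_1]/(\omega_1^2)$. By induction, $H_\ell$ is free of rank $(\ell-1)!$ over this ring.

The punctured manifold $M'=M\setminus\pt$ is $i$-acyclic, and $H_c^*(M')$ is one dimensional. Let $j\colon\Conf_{\ell-1}(M')\to\Conf_\ell(M)$ be the inclusion of the fiber $x_1=\pt$. The target of $j^*\colon H_\ell\to H_c^*(\Conf_{\ell-1}(M'))$ has dimension $(\ell-1)!$ by Lemma \ref{lem:arabia}(2). Multiplication by $\omega_1$ has rank $(\ell-1)!$, and up to sign it is $j^*$ followed by the Gysin map of $j$. It follows that $j^*$ is surjective with kernel $\omega_1H_\ell$.

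Fix an element $1\in I$, and let $\overline\K$ be the first page for the induced filtration of the closed subspace $\{x_1=\pt\}\subseteq M^I$. By the previous paragraph, the subcomplex $\omega_1\K(I)$ and the quotient $\K(I)/\omega_1\K(I)$ are both isomorphic to $\overline\K$, compatibly with rows. Filter $\overline\K$ by the size of the block $B$ containing $1$. The associated graded complex is $\bigoplus_{B\ni1}\K(I\setminus B;M')$, shifted by one row. By Lemma \ref{lem:arabia}(1), the summand indexed by $B$ has one dimensional homology, located in row $|I\setminus B|+1$.

The homology of $\K(I)$ in row $\ell$ therefore has dimension at most $2\binom{k-1}{\ell-1}$. These bounds sum to $2^k$, so all of them are attained, by \eqref{eq:tame}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
Clearly (a) implies (b). If $M_0$ is a component of $M$, then $M_0^I$ is open and closed in $M^I$, so its diagonal spectral sequence is a direct summand. Thus (b) passes to components, and (c) follows from Lemmas \ref{lem:row1} and \ref{lem:row2}. Finally, (c) implies (a) by Lemmas \ref{lem:arabia}(1) and \ref{lem:sphere}, together with the isomorphism of complexes
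\[\K(I;M_0\sqcup M_1)\cong\bigoplus_{I=I_0\sqcup I_1}\K(I_0;M_0)\otimes\K(I_1;M_1).\qedhere\]
\end{proof}

\subsection{The collapse criterion}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Put $X=M\times N$, so that $\beta_a(X)=\beta_a(M)\beta_a(N)$. The dimension of $L(S)$ is the number of permutations whose cycles are the blocks of $S$. Theorem \ref{thm:ss}(1), the inequality \eqref{eq:tame}, and Lemma \ref{lem:arabia}(2) with Poincar\'e duality give
\begin{equation}\label{eq:count}
\begin{aligned}
\dim E^2&=\sum_{S\in\Pi_k}\dim L(S)\cdot\dim H(K_S(M))\cdot\dim H(K_S(N))\\
&\geq\sum_{\sigma\in\Sigma_k}\ \prod_{c\text{ a cycle of }\sigma}\beta_{|c|}(X)\\
&\geq\dim H_*(\Conf_k(X)).
\end{aligned}
\end{equation}
The spectral sequence degenerates at $E^2$ exactly when both inequalities are equalities.

Suppose that the stated condition holds. Then $M$ and $N$ are tame by Proposition \ref{prop:tame}, so the first inequality is an equality. The product $X$ is $i$-acyclic because one of its factors is, so the second is also an equality.

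Conversely, suppose that the spectral sequence degenerates for all $k$. The numbers $\beta_1(M)=\dim H_*(M)$ and $\beta_1(N)$ are positive, so equality in the term $S=\hat0$ shows that both factors satisfy (b), hence (c). If neither is $i$-acyclic, then they have components $M_0$ and $N_0$ that are admissible spheres. The spectral sequence of $(M_0,N_0)$ is a direct summand of that of $(M,N)$, so it degenerates as well. But $X_0=M_0\times N_0$ is closed and $R$-orientable, and $H^*(X_0^2)\to H^*(X_0)$ is surjective. With $\beta=\dim H_*(X_0)$, it follows that
\[\dim H_*(\Conf_2(X_0))=\beta^2-\beta<\beta^2+\beta.\]
Thus the second inequality in \eqref{eq:count} is strict for $X_0$ and $k=2$, a contradiction.
\end{proof}

\begin{remark}
Suppose that $M$ and $N$ are orientable and that their configuration spaces have torsion-free integral homology, as is assumed in \eqref{eq:HK} when $R=\mathbb Z$. Then the integral spectral sequence degenerates at $E^2$ for all $k$ if and only if the criterion holds over $\mathbb Q$. Necessity is clear. For sufficiency, freeness of $H_*(M;\mathbb Z)$ and $H_*(N;\mathbb Z)$ implies that the criterion holds over every field, and then $\dim E^2$ is independent of the field by \eqref{eq:count}. As $E^1$ is a complex of finitely generated free Abelian groups, the integral $E^2$ is torsion-free. Its differentials, which vanish rationally, therefore vanish.
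\end{remark}

\begin{example}\label{ex:torus}
For $M=N=S^1$, the first inequality in \eqref{eq:count} is an equality, so $\dim E^2=4\cdot5\cdots(k+3)$. For $k=2$ this number is $20$, while $\Conf_2(T^2)\cong T^2\times(T^2\setminus\pt)$ has homology of dimension $12$.

The failure of collapse can also be seen without Theorem \ref{thm:ss}. In arity $2$, the linearized tensor product in \eqref{eq:HK} is a coend against the functor $(I,J)\mapsto H_*(\cat D_2(2,I\times J))$. Since $H_*(\op C_1)$ lies in degree $0$, this functor is the direct sum of its parts of degrees $0$ and $1$, and the latter is a shift of $H_*(\cat D_2(1,I\times J))$. Hence the arity $1$ page, shifted by one in $q$, is a summand of the arity $2$ page. In particular, the loop in which one point circles the other is nonzero in $E^2_{0,1}$. This loop is a commutator in $T^2\setminus\pt$, so it must be hit by a differential.
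\end{example}

\begin{remark}
The step that fails in the proof of \cite[Thm.~1.2]{HK} is \cite[Prop.~6.4]{HK}, which states that, over a formal operad, homology commutes with homotopy colimits of diagrams of representable modules. The argument given there matches two diagrams arrow by arrow, up to homology. Such a matching does not determine the homotopy colimit.
\end{remark}

\subsection{Products of spheres}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Put $X=M\times N$ and $\Phi=\Phi(M^k\times N^k)$. Because $\delta$ lowers weight by two, the filtered complexes $(\Phi,\partial+\delta)$ and $(\Phi,\partial)$ have the same $E^2$, and their differentials $d^2$ differ by the map induced by $\delta$. The spectral sequence of $(\Phi,\partial)$ degenerates at $E^2$, since $M$ and $N$ are tame. By Poincar\'e duality, it follows that $(E^2,d^2)$ is the associated graded of
\[G=\Big(\bigoplus_SL(S)\otimes H^*(X^S),\ \delta\Big),\]
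where $\delta$ is now formed from the restrictions to diagonals and is regarded as a map of filtration $-2$.

We claim that the filtration of $G$ splits. Let $\omega_1\in H^m(M^S)$ be the class indexed by the block containing $1$, and let $V_S$ be the span of the differences $\omega_B-\omega_1$. Then $H^*(M^S)=\Lambda[\omega_1]\otimes\Lambda(V_S)$. Call the exterior degree in $V_S$ the \emph{height}; restriction to a diagonal preserves it. For $\ell\leq|S|$, the restrictions to the diagonals with $\ell$ blocks are jointly injective in heights less than $\ell$. Indeed, a monomial of such height is detected by merging suitable unused coordinates with the first. The kernel of restriction to $Z_\ell(S)$ therefore lies in heights at least $\ell$. By Lemma \ref{lem:sphere}, these two subspaces have the same dimension, so they coincide.

The same holds for $N$. Taking cross products, we find that the filtration of $H^*(X^S)$ is split by giving a class of heights $(i,j)$ the weight $2|S|-i-j-2$. The map $\delta$ is homogeneous of weight $-2$ for this grading. Hence $(E^2,d^2)\cong G$.

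It remains to see that $\dim H(G)=\dim H_*(\Conf_k(X))$. This is the known collapse of the Cohen--Taylor spectral sequence for a formal manifold (see \cite[\S1]{Petersen}), and we recall the reason. The constant sheaves with stalk $L(S)$ on the diagonals $X^S$ form Getzler's resolution \cite{Getzler} of the extension by zero of the constant sheaf on $\Conf_k(X)$. So the total complex of $\bigoplus_SL(S)\otimes A_{PL}(X^S)$ computes $H^*_c(\Conf_k(X))$, where $A_{PL}$ denotes polynomial forms. Since $H^*(X)$ is a free graded commutative algebra, there is a quasi-isomorphism of algebras $H^*(X)\to A_{PL}(X)$. It induces quasi-isomorphisms $H^*(X^S)\to A_{PL}(X^S)$ natural in $S$, and hence a quasi-isomorphism from $G$ to this total complex.
\end{proof}

\section{Higher differentials}

In this final section, we prove the two halves of Theorem \ref{thm:length}. We abbreviate $\Phi(M^k\times N^k)$ to $\Phi$.

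\subsection{An upper bound}

\begin{proof}[Proof of Theorem \ref{thm:length}(1)]
Put $b=2k-\lceil2\sqrt k\,\rceil$. It suffices to show, for every $p\geq0$, that a cycle $z\in F_p\Phi$ that bounds in $\Phi$ already bounds in $F_{\max\{p+k,b\}}\Phi$.

By \eqref{eq:h}, the chain map $\Theta=1-dh-hd$ satisfies
\[\Theta=\pi-\partial'h-h\partial'.\]
It therefore raises the filtration by at most one. It lowers $\rk S$ by one on the summands with $S\neq\hat0$, and it equals $\pi$ on the summand $S=\hat0$, where $h$ vanishes. Since $\rk S\leq k-1$, we have $h\Theta^{k-1}z=0$ and $\Theta^kz\in C^\circ$. Thus
\[z-\Theta^kz=d\Big(\sum_{j=0}^{k-2}h\Theta^jz\Big)\in d(F_{p+k}\Phi).\]
The cycle $\Theta^kz$ bounds in $\Phi$, so it bounds in $C^\circ$ by Lemma \ref{lem:resolution}. Finally, $P\wedge Q=\hat0$ implies $|P||Q|\geq k$, whence $|P|+|Q|\geq\lceil2\sqrt k\,\rceil$. It follows that $C^\circ\subseteq F_b\Phi$.
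\end{proof}

\subsection{Long differentials from Whitehead products}

F\'elix and Thomas \cite{FT} showed that Massey products obstruct the collapse of the Cohen--Taylor spectral sequence. Our examples are built on the same principle.

Fix $k\geq2$, and put $\nu=k(k+1)$. Let $V$ be a wedge of $k$ copies of $S^{k+1}$, and let
\[\varphi=[\iota_1,[\iota_2,\dots,[\iota_{k-1},\iota_k]\dots]]\in\pi_{k^2+1}(V)\]
be the iterated Whitehead product of the inclusions. Embed a finite polyhedron homotopy equivalent to the mapping cone of $\varphi$ in a Euclidean space of large dimension, and let $W$ be the boundary of a smooth regular neighborhood. The inclusion of $W$ in the neighborhood is as highly connected as we please. There is thus a based map $f\colon V\to W$ that annihilates $\varphi$ and induces an isomorphism on cohomology in degrees less than $k^2+2$.

Let $M$ be the complement of the basepoint in $W$. It is connected, non-compact, and stably parallelizable, hence parallelizable \cite[Lem.~3.4]{KM}. Let $R$ be a field, let $x_1,\dots,x_k\in H^{k+1}(W)=H^{k+1}_c(M)$ be dual to the spheres, and put
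\[\xi=x_1\times\dots\times x_k\in H^\nu_c(M^k).\]
The proof of the next lemma uses the evaluation map familiar from the theory of iterated integrals \cite{Chen}.

\begin{lemma}\label{lem:massey}
The class $\xi$ is not in the image of $H^*_c(\Conf_k(M))\to H^*_c(M^k)$.
\end{lemma}

\begin{proof}
For a based space $T$, let $\Delta(T)\subseteq T^k$ consist of the tuples with a repeated entry or an entry at the basepoint. Then $H_c^*(\Conf_k(M))=H^*(W^k,\Delta(W))$. Suppose that $\tilde\xi$ is a lift of $\xi$ to this group. Write $\Delta^k=\{0\leq t_1\leq\dots\leq t_k\leq1\}$. Pulling $\tilde\xi$ back along
\[\mathrm{ev}\colon(\Delta^k,\partial\Delta^k)\times\Omega W\to(W^k,\Delta(W)),\qquad(t,\gamma)\mapsto(\gamma(t_1),\dots,\gamma(t_k)),\]
and desuspending gives a class in $H^{k^2}(\Omega W)$. Let $\theta\in H^{k^2}(\Omega V)$ be its pullback along $\Omega f$.

By naturality, $\theta$ arises in the same way from the pullback of $\tilde\xi$ to $H^\nu(V^k,\Delta(V))$. This group injects into $H^\nu(V^k)$, because $\Delta(V)$ has dimension $\nu-k-1$. The pullback of $\tilde\xi$ is therefore the local orientation class at a point $(v_1,\dots,v_k)$, where $v_i$ lies in the $i$th sphere and is not the basepoint.

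Let $u_i\in H_k(\Omega V)$ be the class of the adjoint of $\iota_i$. For $\sigma\in\Sigma_k$, the Pontryagin product $u_{\sigma(1)}\cdots u_{\sigma(k)}$ is represented by a map $(S^k)^k\to\Omega V$, whose loops visit the spheres in the order given by $\sigma$. If $\sigma$ is not the identity, then $(v_1,\dots,v_k)$ has no preimage in $\Delta^k\times(S^k)^k$. If $\sigma$ is the identity, then it has exactly one, near which evaluation is a local homeomorphism. So $\theta$ takes the value $\pm1$ on $u_1\cdots u_k$ and vanishes on the other products.

By Samelson's theorem \cite{Samelson}, the Hurewicz image of the adjoint of $\varphi$ is, up to sign, the graded commutator $[u_1,[u_2,\dots,[u_{k-1},u_k]\dots]]$. The monomial $u_1\cdots u_k$ occurs in it with coefficient $1$, so $\theta$ does not vanish on this class. This contradicts the fact that $f$ annihilates $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}(2)]
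Take $N=S^1$ and $X=M\times N$. We say that a class of homological degree $k\dim X-j$ has \emph{codegree} $j$. Let $\Phi'\subseteq\Phi$ be the subcomplex of the terms with $S\neq\hat0$, and let $\Phi''\subseteq\Phi'$ be the subcomplex with $S=\hat1$. Note that $\Phi''\subseteq F_0\Phi$. Grading by codegree and applying Poincar\'e duality, we have an exact sequence
\[H_c^\nu(\Conf_k(X))\to H^\nu_c(X^k)\xrightarrow{\ \kappa\ }H^{\nu+1}(\Phi')\to H^{\nu+1}(\Phi).\]

We claim that $\Phi'/\Phi''$ has no homology in codegree $\nu+1$. It is filtered by the complexes $L(S)\otimes C_S$ with $2\leq|S|\leq k-1$, whose homology in codegree $j$ is $L(S)\otimes H_c^{j-\rk S}(M^S\times N^S)$. Now $H_c^*(M)$ lies in degree $k+1$ and in degrees at least $k^2+2$. Hence $H_c^*(M^S)$ lies in degrees at most $k^2-1$ or at least $\nu+3$. The factor $N^S$ and the shift together add between $0$ and $|S|+\rk S=k$ to the degree. So $j\leq\nu-1$ or $j\geq\nu+3$, which proves the claim.

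Let $\zeta=\xi\times1\in H^\nu_c(M^k\times N^k)$. By the claim, $\kappa(\zeta)$ is represented by a cycle $z\in\Phi''\subseteq F_0\Phi$, and $z$ bounds in $\Phi$ by exactness. It remains to show that $z$ does not bound in $F_{k-1}\Phi$. Its class in $E^k_0$ is then nonzero, and it must be hit by some $d^r$ with $r\geq k$.

Suppose that $z=dy$ with $y\in F_{k-1}\Phi$. The image of $y$ in $\Phi/\Phi'$ is a cycle, and its class $\zeta'\in H_c^\nu(X^k)$ satisfies $\kappa(\zeta')=\kappa(\zeta)$. So $\zeta-\zeta'$ comes from $H_c^*(\Conf_k(X))$. By Lemma \ref{lem:chains}, the class $\zeta'$ comes from $H_c^*(O)$, where $O\subseteq X^k$ is the open subset on which $\rk P+\rk Q\leq k-1$.

Now restrict to the closed subspace $(M\times\pt)^k\cong M^k$. On it we have $\rk Q=k-1$, so both $O$ and $\Conf_k(X)$ meet it in $\Conf_k(M)$. Therefore the restriction of $\zeta$, which is $\xi$, comes from $H^*_c(\Conf_k(M))$. This contradicts Lemma \ref{lem:massey}.
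\end{proof}

\end{document}
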